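# Infinitely many quasi-isometry types of big mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a quasi-isometry invariant, the *depth*, and compute it for the mapping class group of a genus $g$ surface with $p$ punctures and a Cantor set removed. It equals $4g+p$ if $g\ge1$, and $p+1$ if $g=0$ and $p\ge 2$. Hence big mapping class groups have infinitely many quasi-isometry types, and the genus of a closed surface minus a Cantor set is determined by the quasi-isometry type of its mapping class group. We also prove a quadratic lower bound for the divergence of these groups.

## 1. Introduction

Let $S$ be the closed oriented surface of genus $g$, let $P\subset S$ consist of $p$ points, and let $K\subset S\setminus P$ be a Cantor set. Put
$$\Sigma_{g,p}=S\setminus(P\cup K),\qquad G_{g,p}=\operatorname{Map}(\Sigma_{g,p}).$$
By Mann–Rafi [MR], $G_{g,p}$ is generated by a coarsely bounded (CB) set. It therefore has a well-defined quasi-isometry type [Ros]. Classifying big mapping class groups up to quasi-isometry is an open problem; see [K3, Problem 2.46(b)] and the introduction of [DHL].

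**Previous results.**

- Mann and Rafi [MR] determined, for tame surfaces, which groups are bounded.
- Schaffer-Cohen [SC] showed that $G_{0,1}$ is unbounded and hyperbolic, and obtained the first two distinct unbounded types.
- Grant–Rafi–Verberne [GRV] and Kopreski–Shaji [KS] proved that the asymptotic dimension is infinite in the unbounded cases they consider.
- Bar-Natan, Qing and Rafi [BQR] proved infinite coarse rank when their end complexity $\zeta$ is at least $4$. For $\zeta\ge5$ they proved one-endedness and at most quadratic divergence. Here $\zeta(\Sigma_{g,p})=p+2$.
- Bar-Natan and Verberne [BV] showed that, for stable surfaces, every CB-generated group is hyperbolic or has infinite coarse rank.

These results give the same answers for all $G_{g,p}$ with $p\ge3$. To our knowledge it was open whether big mapping class groups have infinitely many quasi-isometry types. For the related homeomorphism groups of countable Stone spaces there is only one unbounded type [DHL].

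**The invariant.** Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. For a connected graph $Y$, let $Y^\omega$ be the set of bounded sequences of vertices, modulo equality $\omega$-almost everywhere. Give it the metric $\lim_\omega d$, with no rescaling. Let $HX^*$ be Roe's coarse cohomology with coefficients in $\mathbb F=\mathbb Z/2$, recalled in §2. Define
$$\operatorname{depth}(Y)=\inf\{j: HX^j(Y^\omega)\neq0\}.$$
A quasi-isometry $Y\to Y'$ induces a quasi-isometry $Y^\omega\to Y'^\omega$, so depth is a quasi-isometry invariant. If $Y$ is locally finite then $Y^\omega=Y$. In particular, by Harer's duality theorem, the depth of a finite-type mapping class group is its virtual cohomological dimension.

**Theorem A.** *If $g\geq 1$, then $\operatorname{depth}G_{g,p}=4g+p$. If $p\ge2$, then $\operatorname{depth}G_{0,p}=p+1$.*

**Corollary B.**

1. *There are infinitely many quasi-isometry types of CB-generated big mapping class groups.*
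2. *$G_{g,p}$ and $G_{g',p}$ are quasi-isometric if and only if $g=g'$.*
3. *$G_{g,p}$ and $G_{g,p'}$ are quasi-isometric if and only if $p=p'$.*
4. *Each quasi-isometry class contains only finitely many of the groups $G_{g,p}$.*

The two groups omitted from Theorem A cause no difficulty here. The group $G_{0,0}$ is bounded [MR], and $G_{0,1}$ is unbounded and hyperbolic [SC]. All the others contain a quasi-isometrically embedded $\mathbb Z^2$, by Lemma 3.3(d). We do not decide whether groups of equal depth, such as $G_{2,0}$ and $G_{1,4}$, are quasi-isometric.

The same tools answer the divergence question [BQR, Question 1.1] for this family.

**Theorem C.** *The groups in Theorem A have at least quadratic divergence. Hence, by [BQR], the divergence of $G_{g,p}$ is exactly quadratic for $p\geq 3$.*

From now on $(g,p)\ne(0,0),(0,1)$. We write $\Sigma$, $G$, $S'=S\setminus P$, and
$$v=4g+p-2\quad(g\ge1),\qquad v=p-1\quad(g=0).$$
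Theorem A says that the depth is $v+2$.

**Idea of the proof.** Enclose $K$ in two discs. The mapping class group of their complement has a compactly supported cohomology class of degree $v$. The Dehn twists about the two boundary curves generate a bounded subgroup of $G$. In the ultrapower, however, a path can change the twisting about one of these curves by an infinite amount only by crossing a *wall*. The two walls raise the degree to $v+2$ (§8). Most of the work is to show that there are no classes of lower degree (§§4–7).

**Standard results used.**

*Duality* [Har]. The mapping class group of genus $g$ with $n\ge1$ marked points, $2g-2+n>0$, is a virtual duality group. Its dimension is $4g-4+n$ if $g\ge1$, and $n-3$ if $g=0$. A virtual duality group $J$ of dimension $k$ has type $FP_\infty$, and $H^j(J;\mathbb FJ)\ne0$ exactly when $j=k$. A central extension of $J$ by $\mathbb Z$ is a virtual duality group of dimension $k+1$. See [Br] for group cohomology and [FM] for surface topology.

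*Annular projections* [MM]. A curve or arc crossing a curve $\beta$ has a projection to the annular complex of $\beta$, whose metric is written $d_\beta$. This distance is bounded in terms of intersection number. A multitwist in which $T_\beta$ has exponent $n$ moves projections by $|n|+O(1)$.

## 2. Tight cochains

All coefficients are in $\mathbb F$. A *scaled complex* over a metric space $Y$ is a chain complex in nonnegative degrees with the following data:

- a basis, whose elements are called *cells*;
- a position in $Y$ for each cell;
- in each degree, an increasing sequence of sets of cells, called *scales*, which exhausts the cells.

A linear map is *controlled* if for each scale there are a number $r$ and a scale of the target such that every cell of the first scale goes to a sum of at most $r$ cells of the second, all within distance $r$ of it. We require the boundary map to be controlled.

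A cochain is *tight* if its support within each scale has bounded positions. Write $H_t^*$ for the cohomology of tight cochains. Controlled maps pull back tight cochains to tight cochains. So controlled chain homotopies and mapping cones have their usual effect on $H^*_t$.

Let $C_*(Y)$ be the chain complex of all ordered tuples in $Y$, each positioned at its first entry. The *metric scales* consist of the tuples of diameter at most $r$. With these scales, $H_t^*$ is the coarse cohomology $HX^*(Y)$ [Roe; see also Mar]. Maps at bounded distance from each other are related by the prism homotopy, so $HX^*$ is a quasi-isometry invariant.

When a group of isometries acts on a complex with countably many orbits of cells, we also use *orbit scales*, which are finite unions of orbits. Equivariant maps are controlled for orbit scales.

## 3. Nets and projections

### The graph $X$

A *homeomorphism* will mean an orientation-preserving homeomorphism of $(S,P,K)$, unless stated otherwise. Thus $G$ is the group of isotopy classes of homeomorphisms.

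A *disc system* $\mathcal D$ is an isotopy class of finite families of disjoint closed discs in $S'$, each meeting $K$, whose interiors cover $K$. Write $\mathcal D\le\mathcal D'$ if the discs of $\mathcal D'$ can be placed inside those of $\mathcal D$. Let $Z_{\mathcal D}\subset S'$ be the complement of the open discs. Let $V_{\mathcal D}=\prod_{D\in\mathcal D}V_D$ be the subgroup of $G$ supported in the discs. The group
$$\operatorname{Mod}(\mathcal D)=\operatorname{Stab}_G(\mathcal D)/V_{\mathcal D}$$
contains, with finite index, the pure mapping class group $\Pi_{\mathcal D}$ of genus $g$ with $p+|\mathcal D|$ marked points.

Fix $\mathcal D_0=\{D_1,D_2\}$ and a disc $W_0\subset S'$ containing both discs. Put $V=V_{\mathcal D_0}$. By [MR, Theorems 1.4 and 1.6], $V$ is open and coarsely bounded, and $G$ is generated by $V$ and a finite set. So $X=G/V$ is the vertex set of a connected $G$-graph which has finitely many orbits of edges and is quasi-isometric to $G$. Put $x_0=V$ and $|h|=d(x_0,hx_0)$.

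For $|\mathcal D|\ge2$ let
$$X_{\mathcal D}=\{hV: h\mathcal D_0\le\mathcal D\}.$$
The group $V_{\mathcal D}$ fixes this nonempty set pointwise. So $V_{\mathcal D}$ is bounded, and $\operatorname{Mod}(\mathcal D)$ acts on $X_{\mathcal D}$. For $\mathcal D=\mathcal D_0$ the action is simply transitive.

### Nets

Fix a complete hyperbolic metric on $\Sigma$, glued from geodesic pairs of pants, with cusps at $P$. A *graph* in $S$ is the union of $P$ with finitely many geodesic segments and geodesic rays into cusps. Its *complexity* is the least number of cells in a topological cell structure having $P$ among its vertices. Corners are not counted.

A graph $\sigma$ is a *spine* if it has a component, its *main component*, which contains $P$ and whose complementary regions in $S$ are discs. The regions meeting $K$ determine a disc system $\mathcal D(\sigma)$. A spine is a *net* if $|\mathcal D(\sigma)|\ge2$. Any graph $\sigma'$ containing a spine $\sigma$ is a spine, and $\mathcal D(\sigma)\le\mathcal D(\sigma')$.

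A connected graph is a spine if and only if its $H_1$ surjects onto $H_1(S)$. It is a net separating two points $k,k'\in K$ if and only if its $H_1$ surjects onto $H_1(S\setminus\{k,k'\})$.

Choose nonseparating curves or arcs $\alpha_1,\dots,\alpha_\ell$ outside $W_0$ which cut $S'$ into one disc. If $p=0$, take a chain of $2g$ closed curves. If $p>0$, take disjoint arcs with endpoints in $P$. Let $\alpha_0\subset Z_{\mathcal D_0}$ be parallel to $\alpha_1$ in $S'$, such that the strip between them contains $D_1$ but not $D_2$. For $x=hV$, use geodesic representatives to define
$$\nu(x)=P\cup\bigcup_{i\ge1}h\alpha_i,\qquad \mu(x)=\nu(x)\cup h\alpha_0,\qquad W(x)=hW_0 .$$
By the homological criterion, $\nu(x)$ is a spine with disc system $\{W(x)\}$, and $\mu(x)$ is a net with disc system $h\mathcal D_0$. For adjacent $x,x'$, the complexity of $\mu(x)\cup\mu(x')$ is uniformly bounded.

For a finite nonempty set $s\subset X$, put $\mathcal D(s)=\mathcal D(\bigcup_{x\in s}\mu(x))$. Then
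$$s\subset X_{\mathcal D}\iff\mathcal D(s)\le\mathcal D,\tag{1}$$
because both sides say that the curves and arcs of these $\mu(x)$ lie in $Z_{\mathcal D}$. These curves and arcs fill $Z_{\mathcal D(s)}$. By the Alexander method, $V_{\mathcal D(s)}$ has finite index in their stabilizer, and so in the pointwise stabilizer of $s$. Every $\mathcal D$ with $|\mathcal D|\geq2$ equals some $\mathcal D(s)$, since finitely many $\operatorname{Mod}(\mathcal D)$-translates of one $\mu(x)$ fill $Z_{\mathcal D}$.

Each complementary region of a graph meets $K$ in the empty set or a Cantor set. This gives the following finiteness principle.

**(F)** *Up to homeomorphism there are only finitely many spines of bounded complexity, equipped with boundedly many labelled subgraphs of bounded complexity.*

Choose one model in each homeomorphism class of nets. Write each net as $y=h(y_0)$ with $y_0$ a model, and put $\operatorname{pos}(y)=hx_0$.

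**Lemma 3.1.** *If the nets $y$, $y'$ and $y\cup y'$ have bounded complexity, then $d(\operatorname{pos}y,\operatorname{pos}y')$ is bounded. Also $d(\operatorname{pos}\mu(x),x)$ is uniformly bounded.*

*Proof.* A finite-index subgroup of the homeomorphisms preserving a net $y_0$ fixes every oriented edge of its main component. That subgroup maps into the bounded group $V_{\mathcal D(y_0)}$. So $\operatorname{pos}$ is equivariant up to an error depending only on complexity. Now apply (F) to the pair $(y,y')$.

For the second claim, apply (F) to $\mu(x)$ with its curves and arcs labelled. Then use that $V$ has finite index in the stabilizer of $\alpha_0,\dots,\alpha_\ell$. ∎

For a graph $\sigma$ and a net $y$, a *bridge* is the closure of a component of $y\setminus\sigma$.

**Lemma 3.2.** *If $\sigma$ has complexity $n$, then adding at most $n+2g+2$ suitable bridges to $\sigma$ gives a net. Call any such net a* projection *of $y$ to $\sigma$. If $\sigma,y,y',y\cup y'$ have bounded complexity, then so do any projections of $y$ and $y'$ to $\sigma$, and their union.*

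*Proof.* Let $Y$ be the main component of $\sigma\cup y$, and let $k,k'\in K$ be separated by it. If $Y$ misses $\sigma$, it is a single bridge, and we add it.

Otherwise, at most $n$ bridges join the components of $\sigma$ lying in $Y$ into a connected graph $Y'$. The group $H_1(Y)$ is generated by the groups $H_1(Y'\cup b)$, where $b$ ranges over the bridges in $Y$. Since $H_1(S\setminus\{k,k'\})$ has dimension $2g+1$, at most $2g+1$ further bridges give a net.

A component of $y\setminus\sigma$ meets each edge of $y$ in at most two intervals. So a bridge is a connected subgraph of $y$ meeting $\sigma$ in boundedly many points. This proves the last statement. ∎

For an essential curve $\beta$ in $\Sigma$, define its *wall*
$$H_\beta=\{x\in X:\mu(x)\text{ does not cross }\beta\}.$$
Outside $H_\beta$, the projection of $\mu(x)$ to the annular complex of $\beta$ is defined. It changes by a bounded amount along each edge.

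**Lemma 3.3.**

(a) *There is a retraction $\rho:X\to X_{\mathcal D_0}$ which is Lipschitz when $X_{\mathcal D_0}\cong\operatorname{Mod}(\mathcal D_0)$ has the word metric of a finite generating set.*

(b) *For separating curves $\beta,\beta'$ there is a constant $c$ such that each $x\in H_\beta$ lies within $c\,d(x,H_{\beta'})+c$ of the orbit $(\operatorname{Stab}\beta\cap\operatorname{Stab}\beta')x_0$.*

(c) *Fix $k\in K$. A bounded set of elements fixing $k$ has finite image in $\operatorname{Mod}(S,P\cup\{k\})$. A bounded subset of $\operatorname{Stab}(W_0)$ has finite image in $\operatorname{Mod}(\{W_0\})$.*

(d) *If $\beta=\partial W_0$, or if $\beta$ is not null-homotopic in $S'$, then $H_\beta=\emptyset$. Hence the exponent of $T_\beta$ in a multitwist $h$ is $O(|h|+1)$.*

*Proof.* (a) Let $\sigma=P\cup\partial D_1\cup\partial D_2$. Every net $z\supset\sigma$ satisfies $\mathcal D(z)\ge\mathcal D_0$. So the stabilizer of $(z,\sigma)$ has finite image in $\operatorname{Mod}(\mathcal D_0)$.

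Repeat the definition of $\operatorname{pos}$ for nets containing $\sigma$, using only homeomorphisms preserving $\sigma$ and taking values in $\operatorname{Mod}(\mathcal D_0)$. Let $\rho(x)$ be the position of a projection of $\mu(x)$ to $\sigma$. By Lemma 3.2 and the proof of Lemma 3.1, $\rho$ is Lipschitz and is within bounded distance of the identity on $X_{\mathcal D_0}$. Redefine it to be the identity there.

(b) Take a shortest path from $x$ to some $x'\in H_{\beta'}$, and project its nets to $P\cup\beta$. Consecutive projections have nearby positions. The first has position near $x$, because $\mu(x)\cup\beta$ has bounded complexity.

The last projection $z$ lies in $\beta\cup\mu(x')$. So $z\cup\beta'$ has bounded complexity. By (F), $z\cup\beta'$ is the image of one of finitely many nets under a homeomorphism preserving $\beta$ and $\beta'$. This gives the estimate.

(c) For $k'\in K$, let $e_{k'}$ be a homeomorphism of $S$, not required to preserve $K$, which is supported in $W_0$ and sends $k$ to $k'$. The class
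$$\kappa(h,k')=e_{hk'}^{-1}\,h\,e_{k'}\in\operatorname{Mod}(S,P\cup\{k\})$$
is independent of these choices, and $\kappa$ is a cocycle. It is trivial for $h\in V$. For fixed $h$ it is locally constant in $k'$, so it takes finitely many values. Hence $\kappa(h,k)$ takes finitely many values on words $h$ of bounded length. Both assertions are special cases.

(d) The complementary regions of $\mu(x)$ are discs in $S'$, none containing all of $K$. Also, each closed curve of $\mu(x)$ is crossed by another. So $\mu(x)$ crosses $\beta$, and the annular projection is coarsely Lipschitz on all of $X$. This is the twist estimate of [BQR]. ∎

## 4. Cohomology of the finite-type sets $X_{\mathcal D}$

Let $\Gamma$ be the group of bounded sequences in $G$, modulo $\omega$. It acts transitively by isometries on $X^\omega$. Constant sequences give inclusions $G\subset\Gamma$ and $X\subset X^\omega$. We call their elements *standard*.

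Put $e(2)=v$, and $e(m)=\max(v,m)-1$ for $m\ge3$.

**Lemma 4.1.** *Let $|\mathcal D|=m\ge2$, and let $(\gamma_\iota)_{\iota\in I}$ be any family in $\Gamma$. Consider $\bigoplus_I C_*(X_{\mathcal D})$, with the cell $(\iota,s)$ positioned at $\gamma_\iota s$. Define its scales by restricting $s$ to finitely many $\Pi_{\mathcal D}$-orbits. Then $H_t^j=0$ for $j<e(m)$.*

*Proof.* Write $\Pi=\Pi_{\mathcal D}$ and fix $x\in X_{\mathcal D}$. Give $(\iota,\lambda)\in I\times\Pi$ the position $\gamma_\iota\lambda x$. Let $M$ be the space of functions $I\times\Pi\to\mathbb F$ with bounded support. The group $\Pi$ acts on $M$ by right translation, and the tight cochain complex is $\operatorname{Hom}_\Pi(C_*(X_{\mathcal D}),M)$.

The stabilizer $\Pi_s$ of a tuple $s$ is bounded. It is virtually a product of pure braid groups, one for each disc of $\mathcal D(s)$, so it has type $FP_\infty$. As a $\Pi_s$-module, $M$ is a direct limit of coinduced modules, namely the spaces of all functions on bounded $\Pi_s$-invariant sets. Hence $H^j(\Pi_s;M)=0$ for $j>0$. The resolution $C_*(X_{\mathcal D})\to\mathbb F$ therefore computes $H^*(\Pi;M)$.

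We need the following observation.

$(\ast)$ *Let $J\le\Pi$. Suppose $J$ maps onto a virtual duality group $\bar J$ of dimension $k$, with kernel $J_0$ of type $FP_\infty$. Suppose bounded subsets of $J$ have finite image in $\bar J$. Then $H^j(J;M)=0$ for $j<k$.*

To prove this, let $M_R\subset M$ consist of the functions supported on those $J$-orbits which have a point within $R$ of $x_0$. Use such points as base points for the orbits. An element of $M_R$ is then supported over a bounded subset of $J$, hence over finitely many cosets of $J_0$. So $M_R$ is induced from $J_0$, and each $H^t(J_0;M_R)$ is a free $\mathbb F\bar J$-module. The Hochschild–Serre spectral sequence gives $H^j(J;M_R)=0$ for $j<k$. Taking the direct limit over $R$ proves $(\ast)$.

If $m=2$, apply $(\ast)$ with $J=\bar J=\Pi$, using Lemma 3.3(a). This gives vanishing for $j<v$.

If $m\ge3$, take $J=\Pi$ and forget all but one of the $m$ marked points. The kernel is a pure surface braid group, so Lemma 3.3(c) gives vanishing for $j<v-1$.

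It remains to prove vanishing for $j<m-1$. Let $\operatorname{Conf}$ be the ordered configuration space of $m$ points in $S'$. It is aspherical, and point pushing makes $M$ a local system on it. Choose an open annulus $U=S^1\times(0,1)\subset S'$ whose core is not null-homotopic and whose complement is a finite union of points and open arcs. Call the second coordinate *height*.

Stratify $\operatorname{Conf}$ by recording which of these cells, or $U$, contains each point, together with the weak order of the heights of the points in $U$. The strata are submanifolds, and the frontier of each lies in strata of larger codimension. A stratum with $k$ distinct heights has codimension $c\ge m-k$.

If $k\ge1$, the torus $T^{k-1}$ acts freely on the stratum by rotating the lowest $k-1$ levels. An element $(n_1,\dots,n_{k-1})$ of its fundamental group maps to a multitwist. The exponent on the circle between levels $i$ and $i+1$ is $\pm(n_i-n_{i+1})$, where $n_k=0$. By Lemma 3.3(d), this $\mathbb Z^{k-1}$ embeds in $\Pi$, and its bounded subsets are finite.

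By $(\ast)$ and the spectral sequence of the torus bundle, the cohomology of the stratum with coefficients in $M$ vanishes below degree $k-1$. Since $c+k-1\ge m-1$, the Thom isomorphism and the exact sequences of the stratification give
$$H^j(\operatorname{Conf};M)=0\qquad(j<m-1).$$

The map $\pi_1\operatorname{Conf}\to\Pi$ has normal image. Its kernel is central, is free abelian of rank at most $2$, and acts trivially on $M$. By Hochschild–Serre, passing to the image does not change the lowest nonzero degree. A second application gives $H^j(\Pi;M)=0$ for $j<m-1$. ∎

## 5. The complex of pieces

A *piece* is a subset $\gamma X_{\mathcal D}\subset X^\omega$ with $\gamma\in\Gamma$ and $|\mathcal D|\ge2$. Let $\Delta$ be the simplicial complex whose simplices are the finite subsets of pieces. By (1), these are the $\Gamma$-translates of finite subsets of $X$. The complex $\Delta$ is connected, because it contains all edges of $X^\omega$. We give its ordered chains the orbit scales.

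**Lemma 5.1.**

(i) *Every simplex $s$ of $\Delta$ lies in a least piece $Q(s)$. Every piece contained in $X_{\mathcal D}$ has the form $X_{\mathcal D'}$.*

(ii) *The function $m(\gamma X_{\mathcal D})=|\mathcal D|$ is well defined and strictly increasing. The stabilizer of $X_{\mathcal D}$ in $\Gamma$ is $V_{\mathcal D}^\omega\operatorname{Stab}_G(\mathcal D)$.*

(iii) *The poset of pieces containing $X_{\mathcal D}$ is a product $\prod_{D\in\mathcal D}U_D$. Each $U_D$ has a least element $0$ and at least one other element. The group $V_{\mathcal D}^\omega$ acts factorwise, and the elements of $G$ supported in $Z_{\mathcal D}$ act trivially.*

*Proof.* Let $s\subset X$ be finite and let $\mathcal D=\mathcal D(s)$. We claim that
$$s\subset\gamma X_{\mathcal D'}\iff \gamma=\xi h\ \text{ for some }\xi\in V_{\mathcal D}^\omega,\ h\in G\text{ with }h\mathcal D'\ge\mathcal D.\tag{2}$$
The right side implies $X_{\mathcal D}\subset\gamma X_{\mathcal D'}$, and hence the left side.

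Conversely, suppose the left side holds. Then $\gamma^{-1}s$ is standard, so some term $h_0$ of the sequence $\gamma$ agrees with $\gamma$ on it. Thus $\gamma h_0^{-1}$ fixes $s$ pointwise. Since $V_{\mathcal D}$ has finite index in the pointwise stabilizer of $s$, we can write $\gamma=\xi h$ with $\xi\in V^\omega_{\mathcal D}$ and $h\in G$. Then $s=\xi^{-1}s\subset X_{h\mathcal D'}$, and (1) proves (2).

Thus $X_{\mathcal D(s)}$ is the least piece containing $s$. Since every $\mathcal D$ is some $\mathcal D(s)$, parts (i) and (ii) follow.

By (2), the pieces containing $X_{\mathcal D}$ are the sets $\xi X_{\mathcal D'}$ with $\xi\in V^\omega_{\mathcal D}$ and $\mathcal D'\ge\mathcal D$. Moreover, $\xi X_{\mathcal D'}\subset\xi'X_{\mathcal D''}$ exactly when $\xi^{-1}\xi'\in V^\omega_{\mathcal D'}h$ for some $h\in G$ with $h\mathcal D''\ge\mathcal D'$. Such an $h$ necessarily lies in $V_{\mathcal D}$. So this is a separate condition in each disc of $\mathcal D$, which gives the product decomposition. An element supported in $Z_{\mathcal D}$ commutes with $\xi$ and preserves $\mathcal D'$. This proves (iii). ∎

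**Proposition 5.2.** *$H_t^j(\Delta)=0$ for $j\le v+1$.*

*Proof.* Let $E$ be the double complex with cells $(Q_0<\dots<Q_i;\,s)$, where the $Q$'s form a strictly increasing chain of pieces and $s$ is a tuple in $Q_0$. Position this cell at $s$ and use orbit scales. There are countably many orbits by Lemma 5.1(i). For fixed $s$, coning to $Q(s)$ contracts the horizontal complex equivariantly. Hence $H_t^*(E)=H_t^*(\Delta)$.

Fix an orbit of chains with $m(Q_0)=m$. The stabilizer of a chain beginning with $X_{\mathcal D}$ acts on $X_{\mathcal D}$ through a group between $\Pi_{\mathcal D}$ and $\operatorname{Mod}(\mathcal D)$. So the vertical complex over this orbit is as in Lemma 4.1, and its cohomology vanishes below degree $e(m)$. The tight cochains of a whole column are the product of those over the orbits of chains.

Let $E_m\subset E$ be the subcomplex on which $m(Q_0)\ge m$. Thus $E_2=E$. The previous paragraph gives $H^j_t(E_{v+3})=0$ for $j\le v+1$. It suffices to prove the same for each quotient $E_m/E_{m+1}$.

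This quotient is a sum over the pieces $Q$ with $m(Q)=m$. For $Q=X_{\mathcal D}$, the summand is the tensor product of $C_*(Q)$ with the relative chain complex of the pair of posets
$$\Big(\prod_D U_D,\ \prod_D U_D\setminus\{0\}\Big).$$
By Lemma 5.1, its scales are equivalent to products of $V_{\mathcal D}^\omega$-orbit scales on the poset factor and $\Pi_{\mathcal D}$-orbit scales on $C_*(Q)$. By Eilenberg–Zilber, the poset factor is equivariantly homotopy equivalent to
$$\bigotimes_{D\in\mathcal D} C_*(U_D,U_D\setminus\{0\}).$$

Each of these $m$ factors has a single cell $[0]$ in degree zero. Send it to one chosen edge $[0<q]$, and send all other cells to zero. This is a controlled homotopy from the identity to a chain map vanishing in degree zero. So the identity of the tensor product is homotopic, in a controlled way, to a map vanishing in degrees below $m$. Transport this homotopy to the other summands by elements of $\Gamma$.

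Consider the spectral sequence of $E_m/E_{m+1}$ which takes vertical cohomology first. Its second page vanishes in horizontal degrees below $m$ and in vertical degrees below $e(m)$. Since $m+e(m)\ge v+2$ for all $m\ge2$, the proposition follows. ∎

## 6. Filling cycles in the ultrapower

The fibres $Y_W=\{x\in X^\omega:W(x)=W\}$ partition $X^\omega$. Let $\Delta^+$ be the union of $\Delta$ with the full simplices on the sets $Y_W$. The goal of this section is the following.

**Proposition 6.1.** *The complex $\Delta^+$ is acyclic.*

In this section a *graph* means a sequence of graphs of bounded complexity, modulo $\omega$. Constructions are made termwise, and properties are required for $\omega$-almost every term.

Two graphs are *compatible* if their union has bounded complexity. A net is *reachable* if a finite chain of nets joins it to $\mu(x_0)$, with consecutive nets compatible. Each $\mu(x)$ with $x\in X^\omega$ is reachable. By Lemma 3.1, reachable nets have bounded position.

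A graph is *admissible* if it is compatible with a reachable net. Equivalently, it is contained in one. We will use the following fact.

**(R)** *Every projection of a reachable net $y$ to an admissible graph $\sigma$ is reachable.*

To see this, join $y$ by a chain to a reachable net $y'\supset\sigma$, and project the chain using Lemma 3.2. The last projection lies in $y'$, so it is compatible with $y'$.

Let $\sigma$ be admissible, and let $\alpha$ be one of $\alpha_1,\dots,\alpha_\ell$. Define a simplicial complex $\mathcal K(\sigma,\alpha)$ as follows. A simplex is a finite family $\tau$ of piecewise geodesic simple curves or arcs in $\Sigma$ such that:

- each member is isotopic to $\alpha$ in $S'$;
- the members are pairwise disjoint in $S'$;
- $\sigma\cup\tau$ is admissible.

The vertices are actual curves or arcs, not isotopy classes.

**Lemma 6.2.** *The complex $\mathcal K(\sigma,\alpha)$ is contractible.*

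The proof is a surgery argument in the spirit of [Hat, PS]. Intersection numbers are now unbounded, so each surgery must remove many bigons at once.

*Proof.* Let $\mathcal F$ be a finite subcomplex. We contract it in $\mathcal K(\sigma,\alpha)$.

*A base vertex.* Choose a reachable net $y\supset\sigma$. By (F), $y=h(y_0)$ with $y_0$ standard and $[h]\in\Gamma$. Bounded sets have finite image in $\operatorname{Mod}(S,P)$, so $h^{-1}\alpha$ is a constant isotopy class in $S'$. Represent it in $\Sigma$ with finitely many intersections with $y_0$. Apply $h$, and make the result piecewise geodesic without changing its intersection pattern with $y$.

This gives a vertex $a_0$ compatible with $y$; in particular the complex is nonempty. After a perturbation, $a_0$ is transverse to the vertices of $\mathcal F$. Replace $y$ by $y\cup a_0$.

*A finite weight.* In the universal cover of $S'$, fix a lift $\tilde a_0$. Let $Z$ be its stabilizer, which is trivial for an arc and infinite cyclic for a curve. For a vertex $a$, let $n(a)$ be the number of $Z$-orbits of lifts of $a$ meeting $\tilde a_0$. We claim that this number is bounded along the sequence.

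A *face* of a net will mean the closure of a lifted complementary region of its main component. For compatible nets, (F) shows that each face of one is covered by boundedly many faces of the other. By following a chain, the same holds for any two reachable nets.

A fundamental domain for $Z$ in $\tilde a_0$ is covered by boundedly many faces of $y$. It is therefore covered by boundedly many faces of a reachable net containing $a$. Each such face meets boundedly many lifts of $a$. This proves the claim. We induct on $\sum_{a\in\mathcal F}n(a)$.

*Choosing a surgery.* Suppose the sum is positive. Consider the open half-planes $U$ bounded by those lifts $\tilde a$ of vertices of $\mathcal F$ which meet $\tilde a_0$. In the arc case, allow $U$ only if every end of $\tilde a_0$ lying in $U$ tends to a lifted puncture which is also an endpoint of $\tilde a$.

Each such $\tilde a$ has an allowed side, because isotopic simple arcs have no essential crossing. A half-plane contained in an allowed one is allowed.

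There is a minimal allowed half-plane. Otherwise, since there are finitely many $Z$-orbits, we would have $zU\subsetneq U$ for some $z\in Z$. Then $z$ would act as a translation on the tree dual to the lifts of the corresponding vertex $a$. But $z$ preserves a lift of $a$, because $a$ is isotopic to $a_0$.

Let $U$ be minimal, bounded by a lift $\tilde a$ of $a$. No lift of $a$, or of a neighbour of $a$ in $\mathcal F$, can lie in $U$ and meet $\tilde a_0$.

Every component of $\tilde a_0\cap U$ cuts off a bigon with $\tilde a$, possibly with one corner at a puncture. For arcs this holds because $U$ is allowed. For curves, the $Z$-translates of a point of $\tilde a\cap\tilde a_0$ lie outside $U$, so the components are relatively compact.

The interiors of these bigons miss all lifts of $a$ and of its neighbours, since such a lift can neither cross the boundary of a bigon nor lie inside it. The bigons therefore project to embedded bigons in $S'$ cut along $a$. These lie on one side of $a$ and are nested or disjoint.

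Push $a$ off itself on that side, and just across all the outermost bigons. Call the result $a'$. It is isotopic to $\alpha$ in $S'$ and is disjoint from $a$ and its neighbours. It runs close to $a\cup a_0$, so it misses $K$. It meets $a_0$ only near points of $a\cap a_0$ outside the bigons. All points of $\tilde a\cap\tilde a_0$ have been removed, so $n(a')<n(a)$.

*Admissibility.* For each simplex $\tau$ of $\mathcal F$, choose a projection $z_\tau$ of $y$ to $\sigma\cup\tau$. It is reachable by (R). Write $z_\tau=\tau\cup F$, where $F$ is the union of $\sigma$ and the chosen bridges. Since $F$ and $a_0$ are subgraphs of $y$ of bounded complexity, they are compatible. If $a\in\tau$, then $F$ is also compatible with $a$.

A sufficiently close push-off $a'$ thus meets $F$ only near the boundedly many points where $F$ leaves $a$ or $a_0$. Choose $a'$ this close for all $\tau\ni a$. Then $a'$ is compatible with each of these $z_\tau$, so each $\tau\cup\{a'\}$ is a simplex. Replacing $a$ by $a'$ is therefore a homotopy of $\mathcal F$, and it lowers the sum.

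When the sum is zero, every vertex of $\mathcal F$ is disjoint from $a_0$. Then $a_0$ is compatible with every $z_\tau$. So $\mathcal F$ lies in the star of $a_0$. ∎

For admissible $\sigma$, let $\mathcal S(\sigma)$ be the simplicial complex whose simplices are the finite sets of spines whose union with $\sigma$ is admissible.

**Lemma 6.3.** *The complex $\mathcal S(\sigma)$ is acyclic.*

*Proof.* Induct on the number of $i\ge1$ for which $\sigma$ contains no representative of the class of $\alpha_i$ in $S'$. If there is no such $i$, then $\sigma$ is a spine by the homological criterion. In that case $\mathcal S(\sigma)$ is a cone with apex $\sigma$.

Otherwise choose such an $i$. Following Dowker's argument, form the double complex of pairs of simplices $\tau\in\mathcal K(\sigma,\alpha_i)$ and $s\in\mathcal S(\sigma)$ for which $\sigma\cup\tau\cup s$ is admissible. For fixed $\tau$, the simplices $s$ form $\mathcal S(\sigma\cup\tau)$, which is acyclic by induction. For fixed $s$, the simplices $\tau$ form $\mathcal K(\sigma\cup s,\alpha_i)$, which is acyclic by Lemma 6.2. Hence $\mathcal S(\sigma)$ has the homology of $\mathcal K(\sigma,\alpha_i)$, which is contractible. ∎

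*Proof of Proposition 6.1.* Let $\mathcal S=\mathcal S(P)$. We show that the identity of $\Delta^+$ factors through $\mathcal S$ up to chain homotopy.

The assignment $x\mapsto\nu(x)$ is a simplicial map $\Delta^+\to\mathcal S$. Indeed, on a simplex of $\Delta$, the nets $\mu(x)$ have bounded intersection numbers with each other. On a finite subset of $Y_{\gamma W_0}$, Lemma 3.3(c) shows that the isotopy classes of the curves and arcs of the $\nu(x)$ are $\gamma$-translates of standard ones. So their union is compatible with $\mu(\gamma x_0)$.

For a piece $Q$, let $Q^+$ be the union of the full simplex on $Q$ and the full simplices on those $Y_W$ which meet $Q$. It is contractible, because the sets $Y_W$ are disjoint.

By (F), an admissible spine has the form $\sigma=h(\sigma_0)$, with $\sigma_0$ standard and $[h]\in\Gamma$. Define a subcomplex $\Phi(\sigma)\subset\Delta^+$ as follows.

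- If $\sigma$ is a net, put $Q(\sigma)=hX_{\mathcal D(\sigma_0)}$ and $\Phi(\sigma)=Q(\sigma)^+$. This is well defined, because the stabilizer of $\sigma_0$ acts on $X_{\mathcal D(\sigma_0)}$ through a finite group.
- Otherwise $\mathcal D(\sigma)=\{W\}$, and $\Phi(\sigma)$ is the full simplex on $Y_W$.

If $\sigma\subset\sigma'$, we can use the same $h$ for both. Then $\mathcal D(\sigma)\le\mathcal D(\sigma')$ gives $\Phi(\sigma)\subset\Phi(\sigma')$. Apply $\Phi$ to the union of the vertices of each simplex of $\mathcal S$. The acyclic carrier lemma gives a chain map $\varphi:C_*(\mathcal S)\to C_*(\Delta^+)$ carried by $\Phi$.

For a simplex $s$ of $\Delta^+$, let $\Psi(s)$ be the full simplex on $Y_W$ if $s\subset Y_W$, and let $\Psi(s)=Q(s)^+$ otherwise. This is an acyclic carrier, and it carries the identity. It also carries $\varphi\nu$. Indeed, if $s\subset Y_W$, then $\bigcup_{x\in s}\nu(x)$ has disc system $\{W\}$. Otherwise this union lies in the net $\bigcup_{x\in s}\mu(x)$, whose piece is $Q(s)$.

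So $\varphi\nu$ is chain homotopic to the identity, and Lemma 6.3 finishes the proof. ∎

## 7. Vanishing below degree $v+2$

Let $A=\bigoplus_W C_*(Y_W)$, with metric scales. Let $B=A\cap C_*(\Delta)$, with orbit scales. Let $N$ be the mapping cone of the controlled map
$$B\longrightarrow C_*(\Delta)\oplus A .$$
It has the homology of $\Delta^+$, so it is acyclic. Since $\Delta$ is connected, the Mayer–Vietoris sequence also shows that the subcomplex of $\Delta$ spanned by each $Y_W$ is connected.

**Lemma 7.1.** *$HX^*(X^\omega)$ injects into $H_t^*(N)$.*

*Proof.* We first show that fillings in $N$ are uniform. That is, given a scale and a number $r$, there are a second scale and a number $r'$ with the following property. Every reduced cycle with at most $r$ cells, all in the first scale and within $r$ of $x_0$, bounds a chain with at most $r'$ cells, all in the second scale and within $r'$ of $x_0$.

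Making the same definitions with $G$ and $X$ gives a scaled complex $N_0$. The cells of $N$ are exactly the sequences of cells of $N_0$ with bounded scale and position, modulo $\omega$. If uniformity failed in $N_0$, a sequence of counterexamples would define a cycle of $N$ with no filling. So uniformity holds in $N_0$, and it follows termwise in $N$. By transitivity of $\Gamma$, it holds with any point in place of $x_0$.

Give $C_*(X^\omega)$ the metric scales. Induction on degree now gives a controlled chain map $C_*(X^\omega)\to N$ sending each vertex to its copy in $\Delta$. The inclusions of $C_*(\Delta)$ and $A$ give a controlled chain map back. The composite is the identity on vertices. Coning cycles to a vertex gives, inductively, a controlled homotopy from the composite to the identity. ∎

**Lemma 7.2.** *The restriction $H_t^j(A)\to H_t^j(B)$ is bijective for $j\le v$ and injective for $j=v+1$.*

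*Proof.* Let $\Lambda\le G$ be the group supported outside $W_0$, and let $T=T_{\partial W_0}$. The group $\Lambda$ is a central extension of $\operatorname{Mod}(\{W_0\})$ by $\langle T\rangle$. So it is a virtual duality group of dimension $v$. It commutes with $V_{W_0}$, and
$$\operatorname{Stab}(W_0)=\Lambda V_{W_0},\qquad \Lambda\cap V_{W_0}=\langle T\rangle.$$
Since $\Lambda$ centralizes $V$, it also acts on $X$ on the right. For $x\in V_{W_0}/V$ we have $\lambda x=x\lambda$.

In each $\langle T\rangle$-orbit of $V_{W_0}/V$, choose a point whose annular projection to $\partial W_0$ is within a fixed distance of that of $x_0$. Let $L$ be the set of chosen points. Then $(\lambda,x)\mapsto\lambda x$ is a bijection from $\Lambda\times L$ onto $\{x\in X: W(x)=W_0\}$.

Under this bijection, $d(\lambda x,\lambda'x')$ is bounded exactly when $\lambda^{-1}\lambda'$ ranges over a finite set and $d(x,x')$ is bounded. One direction follows from the right action. For the other, Lemma 3.3(c) bounds $\lambda^{-1}\lambda'$ modulo $\langle T\rangle$. The annular projection to $\partial W_0$ then bounds the power of $T$, and the right action bounds $d(x,x')$.

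Using the right action again, tuples $(\lambda_ix_i)_i$ lie in finitely many $G$-orbits exactly when the $\lambda_i^{-1}\lambda_j$ lie in a finite set and the tuples $(x_i)_i$ lie in finitely many $G$-orbits.

Consequently $Y_{W_0}=\Lambda\times L^\omega$, and both kinds of scales are product scales. Transport this description to each $Y_W$ by an element $\gamma_W$ of least length with $\gamma_WW_0=W$. A set of points $\gamma_W\lambda x$ is then bounded exactly when $\gamma_W$ and $x$ are bounded and $\lambda$ lies in a finite set.

Let $F_*$ be a free resolution of $\mathbb F$ over $\mathbb F\Lambda$, finitely generated in each degree. It is equivariantly homotopy equivalent to $C_*(\Lambda)$. By Eilenberg–Zilber, the inclusion $B\subset A$ is controlled homotopy equivalent to
$$F_*\otimes B'\subset F_*\otimes A'.$$
Here $A'=\bigoplus_WC_*(L^\omega)$, and $B'$ is spanned by those tuples which lie in $\Delta$. Each summand of $B'$ is connected, being the image of the corresponding summand of $B$.

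Let $F_c^*$ be the complex of finitely supported cochains on $F_*$. A tight cochain on $F_i\otimes A'$ is an $F_c^i$-valued cochain on $A'$ which, on each scale, has bounded support and finite-dimensional range. The same holds for $B'$. This description is an additive functor of the vector space $F_c^i$.

By duality, $F_c^*$ is homotopy equivalent to a single vector space $U$ in degree $v$. So the map in the lemma is
$$H_t^{j-v}(A';U)\longrightarrow H_t^{j-v}(B';U).$$
In degree zero, both sides consist of the tight functions which are constant on each copy of $L^\omega$. In degree one, suppose a cocycle on $A'$ equals $\delta f$ on $B'$, with $f$ tight. Since the summands of $B'$ are connected, it equals $\delta f$ on all of $A'$. ∎

The mapping cone gives an exact sequence
$$H_t^{j-1}(\Delta)\oplus H_t^{j-1}(A)\to H_t^{j-1}(B)\to H_t^j(N)\to H_t^j(\Delta)\oplus H_t^j(A)\to H_t^j(B).$$
For $j\le v+1$, Proposition 5.2 and Lemma 7.2 show that the first map is onto and the last is injective. So $H^j_t(N)=0$. By Lemma 7.1,
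$$HX^j(X^\omega)=0\qquad(j\le v+1).\tag{3}$$

## 8. A nonzero class in degree $v+2$

For $i=1,2$, let $\beta_i=\partial D_i$ and $H_i=H_{\beta_i}$. Choose a curve $b_i$ which crosses $\beta_i$ and misses the other boundary curve. Define $f_i:X^\omega\to\mathbb F$ by setting $f_i((x_n))=1$ exactly when $x_n\notin H_i$ almost everywhere and
$$\lim_\omega d_{\beta_i}(b_i,\mu(x_n))=\infty.$$
A path along which $f_i$ changes must meet $H_i^\omega$. So if $\delta f_i(x,x')\ne0$, then $x$ is within $d(x,x')$ of $H_i^\omega$. Large subsurface projections obstruct uniform fillings in a related way in [We].

By Lemma 3.3(a), bounded subsets of $X_{\mathcal D_0}$ are finite. By duality there is a tight $v$-cocycle $u_0$ on $C_*(X_{\mathcal D_0})$ with nonzero class. The retraction $\rho$ sends bounded sets to finite sets, so it extends to $X^\omega$. Put
$$u=\rho^*u_0,\qquad w=u\smile\delta f_1\smile\delta f_2 .$$

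**The cocycle $w$ is tight.** Suppose $w(s)\ne0$, where $s$ has diameter at most $r$. Then $s$ is within $r$ of both walls. By Lemma 3.3(b), it is within bounded distance of $X_{\mathcal D_0}$, and hence of $\rho(s)$. Since $u_0$ is tight, $\rho(s)$ lies in a finite set depending only on $r$.

**Its class is nonzero.** Suppose $w=\delta\theta$ with $\theta$ tight. Subdivide each of $D_1$ and $D_2$ into $v+2$ discs. Let $X_1$, $X_2$, $X_3$ be the sets $X_{\mathcal D}$ obtained by using this subdivision in $D_1$ only, in $D_2$ only, and in both. Then
$$X_{\mathcal D_0}\subset X_1\cap X_2,\qquad X_1\cup X_2\subset X_3 .$$
Give their chain complexes the orbit scales. By Lemma 4.1, their tight cohomology vanishes in degrees at most $v+1$.

Let $t_i=(T_{\beta_i}^n)_n$. This lies in $\Gamma$, because $T_{\beta_i}\in V$. Let $\chi_i$ be the indicator function of $X_3\setminus H_i$. For $t\in\{1,t_1,t_2,t_1t_2\}$, the function $f_i\circ t$ on $X_3$ equals $\chi_i$ if $t$ involves $t_i$, and is zero otherwise. On $X_3$ define
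$$\Theta=\theta+t_1^*\theta+t_2^*\theta+(t_1t_2)^*\theta,\qquad u'=(t_1t_2)^*u .$$
Then $\Theta$ is tight, and
$$\delta\Theta=u'\smile\delta\chi_1\smile\delta\chi_2 .$$

On $X_1$, the element $t_2$ acts trivially and $\chi_2=0$. On $X_2$, the element $t_1$ acts trivially and $\chi_1=0$. So $\Theta$ restricts to zero on both $X_1$ and $X_2$. On $X_{\mathcal D_0}$ we have $u'=u_0$.

Consider the cocycle
$$\psi=\Theta+u'\smile\delta\chi_1\smile(1+\chi_2)$$
of degree $v+1$ on $X_3$. Its second term is supported on tuples meeting both walls, so it is tight by the argument used for $w$. Hence $\psi=\delta\eta$ with $\eta$ tight.

On $X_2$ we have $\psi=0$. So there $\eta=\delta\kappa_2$ with $\kappa_2$ tight.

On $X_1$ we have $\psi=\delta(u'\smile(1+\chi_1))$, and $u'\smile(1+\chi_1)$ is tight on $X_1$ for the same reason as before. So there
$$\eta+u'\smile(1+\chi_1)=\delta\kappa_1$$
with $\kappa_1$ tight.

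Restrict both equations to $X_{\mathcal D_0}$ and add them. We get $u_0=\delta(\kappa_1+\kappa_2)$, a contradiction.

Thus $HX^{v+2}(X^\omega)\ne0$. Together with (3), this proves Theorem A. ∎

## 9. Proof of Theorem C

Let $\mathcal D$ be obtained from $\mathcal D_0$ by subdividing $D_1$ into two discs. Let $\beta=\partial D_1$. Choose $\phi\in\operatorname{Stab}(\mathcal D)$ such that $\beta$ and $\phi\beta$ fill $Z_{\mathcal D}$.

Given a large integer $R$, take $n$ much larger than $R^2$. For $k\in\mathbb Z$ put
$$h=T_\beta^n\phi,\qquad c_k=h^k\beta,\qquad x_k=h^kx_0\in H_{c_k}.$$
Since $T_\beta\in V$, we have $d(x_k,x_{k+1})=|\phi|$, independently of $n$.

We also have $d_{c_k}(c_{k-1},c_{k+1})\ge n-O(1)$. Behrstock's inequality [Be] says that for pairwise crossing curves $a,b,c$, at least one of $d_a(b,c)$ and $d_b(a,c)$ is uniformly bounded. By the usual induction, for $i<k<j$ the curves $c_i,c_j$ cross $c_k$, and
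$$d_{c_k}(c_i,c_j)\ge n-O(1).$$
Hence every path of length at most $R^2$ from $H_{c_i}$ to $H_{c_j}$ meets $H_{c_k}$.

Consecutive walls are disjoint, because $c_k\cup c_{k+1}$ fills $Z_{\mathcal D}$ and so cannot lie in a complementary disc of a net. Thus a path of length at most $R^2$ from $x_i$ to $x_j$ first meets the successive walls at strictly increasing times. In particular,
$$R\le d(x_0,x_{\pm R})\le|\phi|R.$$

The stabilizer of the pair $(\beta,\phi\beta)$ is a finite extension of $V_{\mathcal D}$, so it is bounded. The element $h^kT_\beta^n$ carries $(\beta,\phi\beta,x_0)$ to $(c_k,c_{k+1},x_k)$. Lemma 3.3(b) therefore gives a constant $c$, independent of $k$ and $n$, such that
$$d(y,x_k)\le c\,d(y,H_{c_{k+1}})+c\qquad\text{for all }y\in H_{c_k}.\tag{4}$$

Fix $0<\varepsilon<1$. Consider a path from $x_{-R}$ to $x_R$ which has length at most $R^2$ and avoids the ball $B(x_0,\varepsilon R)$. For $|k|\le\varepsilon R/(2|\phi|)$, every point of the path is at distance at least $\varepsilon R/2$ from $x_k$. By (4), the path takes at least $\varepsilon R/(2c)-1$ steps between its first visits to $H_{c_k}$ and $H_{c_{k+1}}$.

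Summing over these $k$, its length is at least a positive constant times $R^2$. So the divergence is at least quadratic. ∎

## References

- [BQR] A. Bar-Natan, Y. Qing, K. Rafi, *The non-peripheral curve graph and divergence in big mapping class groups*, arXiv:2603.21560.
- [BV] A. Bar-Natan, Y. Verberne, *Hyperbolicity of big mapping class groups*, arXiv:2611.37535.
- [Be] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- [Br] K. Brown, *Cohomology of Groups*, Springer, 1982.
- [DHL] G. Domat, H. Hoganson, R. A. Lyman, *Coarse geometry of homeomorphism groups: classifying countable Stone spaces*, arXiv:2607.01196.
- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton, 2012.
- [GRV] C. Grant, K. Rafi, Y. Verberne, *Asymptotic dimension of big mapping class groups*, arXiv:2110.03087.
- [Har] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).
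- [Hat] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).
- [K3] R. İ. Baykur, R. Kirby, D. Ruberman, *K3: A New Problem List in Low-Dimensional Topology*, 2026.
- [KS] M. Kopreski, G. Shaji, *Geometric models and asymptotic dimension for infinite-type surface mapping class groups*, arXiv:2508.06679.
- [MR] K. Mann, K. Rafi, *Large-scale geometry of big mapping class groups*, Geom. Topol. 27 (2023).
- [Mar] A. Margolis, *Coarse homological invariants of metric spaces*, arXiv:2411.04745.
- [MM] H. Masur, Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000).
- [PS] P. Przytycki, J. Schultens, *Contractibility of the Kakimizu complex and symmetric Seifert surfaces*, Trans. Amer. Math. Soc. 364 (2012).
- [Roe] J. Roe, *Lectures on Coarse Geometry*, Amer. Math. Soc., 2003.
- [Ros] C. Rosendal, *Coarse Geometry of Topological Groups*, Cambridge Tracts in Math. 223.
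- [SC] A. Schaffer-Cohen, *Graphs of curves and arcs quasi-isometric to big mapping class groups*, Groups Geom. Dyn. 18 (2024).
- [We] R. Webb, *Contractible, hyperbolic but non-CAT(0) complexes*, Geom. Funct. Anal. 30 (2020).
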